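\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rvQ}{\mathsf{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zr}{\mathrm{zr}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A One-Dimensional Proof of the Third-Order Asymptotics of Fixed-Length Lossy Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
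Tan recently showed that, in fixed-length lossy compression of a discrete memoryless source, the logarithm of the minimum codebook size has third-order term $\frac12\log n+O(1)$ at every interior distortion level. We give a short, self-contained proof of the full theorem. Its only non-elementary input is the one-dimensional Berry--Esseen theorem. The main new step is in the converse. Swapping two source letters can change the distortion to a codeword, but it changes neither the probability nor the tilted information of the source word. This lets us replace a bivariate estimate by two uses of one scalar inequality, and the accompanying covariance analysis by an average over the $n$ reflections of a cycle. For achievability, conditioning on half of the source block replaces the quantitative delta method. Both coding bounds treat zero and positive dispersion together.
\end{abstract}

\section{Introduction}
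In \emph{lossy source coding}, a block $X^n\sim P^n$ is represented by one of $M$ reconstruction words. Shannon~\cite{Sha59} identified the \emph{rate-distortion function} $R(P,D)$ as the exponential growth rate of $M$ needed to reach distortion $D$. Finer results concern $M^*(n,D,\eps)$, the smallest $M$ for which the distortion exceeds $D$ with probability at most $\eps$. Ingber and Kochman~\cite{IK11} and Kostina and Verd\'u~\cite{KV12} determined $\log M^*(n,D,\eps)$ up to $O(\log n)$ in terms of the \emph{rate-dispersion function} $V(P,D)$. For finite alphabets and interior distortion levels, Tan~\cite{Tan26} then proved that
\begin{align}
 \log M^*(n,D,\eps)=nR(P,D)+\sqrt{nV(P,D)}\,\rvQ^{-1}(\eps)+\frac12\log n+O(1), \label{eqn:main}
\end{align}
where $\rvQ$ is the standard Gaussian tail function.

Tan's proof imports three specialized results. The achievability part uses the distortion-ball estimate of Yang and Zhang~\cite{YZ99} and the multivariate delta method of Pinelis and Molzon~\cite{PM16}. The converse uses a multivariate weighted-strip estimate of Scarlett, Martinez, and Guill\'en i F\`abregas~\cite{SMG15}, whose rank hypothesis is checked by studying which letters a useful codeword must contain.

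\subsection{Main Contribution}
We prove~\eqref{eqn:main} under the same hypotheses and with the same uniformity in $\eps$, using none of these three results.

The converse rests on a standard sharpening of the Chernoff bound. A sum $Z$ of independent bounded variables with standard deviation $\sigma$ satisfies
\begin{align}
 \bbP(Z\ge0)\le\frac{C}{1+\sigma}\,\bbE[\rme^Z]. \label{eqn:intro_chernoff}
\end{align}
When $V(P,D)>0$, one must gain a factor $n^{-1/2}$ from the distortion and another from the tilted information. These two sums are dependent, which is why~\cite{Tan26} works in two dimensions. We gain the factors one after the other. The first use of~\eqref{eqn:intro_chernoff} involves only the \emph{order} of the source letters, on which the tilted information does not depend. It turns the indicator of a distortion ball into an exponential weight. That weight preserves independence, so~\eqref{eqn:intro_chernoff} can be used again for the tilted information.

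For achievability, the obstacle is a quadratic term in the exponent of the covering probability. We do not approximate the distribution of this exponent. We bound the quadratic term by two pieces, each depending on half of the block, and use the other half to spread out the tilted information.

\subsection{Other Related Work}
The outer structure of the proof is that of~\cite{Tan26}, which builds on~\cite{KV12}: random coding from an optimal output distribution, and a union bound over distortion balls intersected with a tail of the tilted information. In particular, Proposition~\ref{prop:ball} below is a new proof of the estimate isolated in~\cite[Proposition~8]{Tan26}, on a slightly smaller typical set. The last condition in our typical set~\eqref{eqn:typical} also comes from~\cite{Tan26}. That paper pairs coordinates too, but in order to form i.i.d.\ random vectors with full-rank covariance. It also reviews the history of the problem, including Moulin's earlier statement of the coefficient $\frac12$. In recent work on variable-length coding under an almost-sure distortion constraint, Fan~\cite{Fan26} likewise bases the converse on a two-dimensional concentration bound.

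Our scalar tools are classical. Inequality~\eqref{eqn:intro_chernoff} is a form of \cite[Lemma~47]{PPV10} and of Talagrand's ``missing factor''~\cite{Tal95}. Lemma~\ref{lem:cover} is a version of the ball estimates in~\cite{YZ99,DK99}, proved by the tilting method of Bahadur and Ranga Rao~\cite{BR60}. Random swaps are a familiar way to extract independent signs from a permutation-invariant law; see, for example, \cite[Lemma~4.6]{BCZ18}. Reserving part of a sample to smooth the linear part of a statistic is an old device in the theory of $U$-statistics~\cite{CJ78}, and Chen and Shao~\cite{CS07} give general inequalities for the same purpose.

\section{Problem Formulation and Main Result}
\subsection{Source Model and Definitions}
The alphabets $\calX$ and $\calY$ are finite, and $d:\calX\times\calY\to[0,d_{\max}]$ is the distortion function. The letters $X,X_1,\ldots,X_n$ are i.i.d.\ with law $P$, which has full support without loss of generality. Logarithms are natural, and $\phi$ is the standard Gaussian density.

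A word $y^n$ \emph{covers} $x^n$ if $\sum_i d(x_i,y_i)\le nD$. The \emph{excess-distortion probability} of a codebook in $\calY^n$ is the probability that none of its words covers $X^n$. Let $M^*(n,D,\eps)$ be the least size of a codebook for which this probability is at most $\eps$. This agrees with the definition by encoders and decoders, because an optimal encoder selects a covering codeword whenever there is one.

Put $D_{\min}:=\bbE[\min_y d(X,y)]$ and $D_{\zr}:=\min_y\bbE[d(X,y)]$. For $t\ge D_{\min}$, let
\begin{align}
 R(P,t):=\min_{W:\,\bbE_{P\times W}[d(X,Y)]\le t}I(P,W).
\end{align}
This function is convex in $t$ and vanishes at $D_{\zr}$. It is positive below $D_{\zr}$, since independent $X$ and $Y$ have mean distortion at least $D_{\zr}$. Fix $D\in(D_{\min},D_{\zr})$ and write $R:=R(P,D)$. By convexity there is a number $\lambda$, necessarily positive, such that
\begin{align}
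 R(P,t)+\lambda(t-D)\ge R\qquad\text{for all }t\ge D_{\min}. \label{eqn:support}
\end{align}
Fix any such $\lambda$ and any minimizer $W^*$ at $t=D$, and let $q_*$ be the output distribution of $W^*$. The \emph{distortion slack}, the \emph{$D$-tilted information}, and the dispersion are
\begin{align}
 u(x,y):=\lambda\big(D-d(x,y)\big),\qquad
 \jmath(x):=-\log\sum_y q_*(y)\rme^{u(x,y)},\qquad
 V=V(P,D):=\Var\big(\jmath(X)\big).
\end{align}
For blocks, set
\begin{align}
 U_n(x^n,y^n):=\sum_{i=1}^n u(x_i,y_i),\qquad
 J_n(x^n):=\sum_{i=1}^n\jmath(x_i),\qquad
 \rho_n:=\frac1{1+\sqrt{nV}}.
\end{align}
Thus $y^n$ covers $x^n$ exactly when $U_n(x^n,y^n)\ge0$. Note that $n\rho_n\to\infty$ whether or not $V=0$. We omit arguments that are clear from the context. The letter $C$ stands for finite constants, not always the same, that depend only on $(P,d,D,\lambda,W^*)$.

\subsection{Main Result and Discussion}
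\begin{theorem}[Tan~\cite{Tan26}]\label{thm:main}
Let $D_{\min}<D<D_{\zr}$ and $0<\eps_0<\frac12$. As $n\to\infty$,
\begin{align}
 \log M^*(n,D,\eps)=nR+\sqrt{nV}\,\rvQ^{-1}(\eps)+\frac12\log n+O(1),
\end{align}
uniformly in $\eps\in[\eps_0,1-\eps_0]$.
\end{theorem}

Section~\ref{sec:ach} proves the upper bound and Section~\ref{sec:conv} the lower bound. We first make two remarks.
\begin{enumerate}
\item The dispersion may vanish, and $q_*$ need not be unique or fully supported. The proof works for every choice of $\lambda$ and $W^*$, so it needs no differentiability of $R(P,\cdot)$. That $V$ is independent of these choices follows from the theorem.
\item Table~\ref{tab:compare} shows what takes the place of each technical step of~\cite{Tan26}.
\end{enumerate}

\begin{table}[ht]
\caption{The ingredients of the two proofs}\label{tab:compare}
\centering\small
\begin{tabularx}{\linewidth}{@{}lXX@{}}
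\toprule
Step & Proof in~\cite{Tan26} & Present proof\\
\midrule
Covering probability & Theorem of~\cite{YZ99}, implicit function theorem, uniformity over types & One convex function of one variable (Lemma~\ref{lem:cover})\\
Quadratic term & Multivariate delta method~\cite{PM16} & Conditioning on half the block, \eqref{eqn:halves}\\
Converse estimate & Bivariate weighted-strip bound~\cite{SMG15} & The scalar bound~\eqref{eqn:chernoff}, used twice\\
Nondegeneracy & Equivalence classes of columns, frequent symbols, covariance rank & The average~\eqref{eqn:average}\\
Zero dispersion & Separate arguments in both directions & One sentence in Lemma~\ref{lem:quantile}\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Sums of Independent Bounded Variables}
Put $A:=2\lambda d_{\max}$ and $\kappa:=\rme^{-2A}$. Given finitely many independent coordinates $\omega_i$, a \emph{bounded sum} is a variable $Z=z_0+\sum_i z_i(\omega_i)$, where $z_0$ is a constant and each $z_i$ takes values in an interval of length $A$. For example, $J_n$ is a bounded sum, and so is $U_n$ when one argument is fixed and the other has independent letters.

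To \emph{tilt by $\theta Z$} is to multiply the probability measure by $\rme^{\theta Z}/\bbE[\rme^{\theta Z}]$. We mark the new measure with the subscript $\theta Z$. The coordinates stay independent, and for $0\le\theta\le2$ each marginal is multiplied by a density that is at least $\kappa$. Applying $\Var(\zeta)=\min_a\bbE[(\zeta-a)^2]$ to each summand, we see that every bounded sum $Z'$ in the same coordinates satisfies
\begin{align}
 \Var_{\theta Z}(Z')\ge\kappa\Var(Z'),\qquad 0\le\theta\le2. \label{eqn:var}
\end{align}

We quote the Berry--Esseen theorem in the following form~\cite[Sec.~XVI.5, Theorem~2]{Feller}. Suppose that independent variables have variances summing to $\sigma^2>0$ and third absolute central moments summing to $T$. Then the distribution function of their sum is everywhere within $6T/\sigma^3$ of the Gaussian one with the same mean and variance. A bounded sum has $T\le A\sigma^2$. Hence, with $B:=12A$ and $N$ standard Gaussian,
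\begin{align}
 \big|\bbP(Z\in I)-\bbP(\bbE[Z]+\sigma N\in I)\big|\le B/\sigma \label{eqn:BE}
\end{align}
for every interval $I$, bounded or not.

\begin{lemma}[Sharpened Chernoff bound]\label{lem:scalar}
Let $Z$ be a bounded sum with standard deviation $\sigma\ge0$, and let $I$ be an interval of length one. With $C$ depending only on $A$,
\begin{align}
 \bbP(Z\in I)&\le\frac{C}{1+\sigma}, \label{eqn:window}\\
 \bbP(Z\ge0)&\le\frac{C}{1+\sigma}\,\bbE[\rme^Z]. \label{eqn:chernoff}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eqn:BE}, $\sigma\,\bbP(Z\in I)\le1+B$. Adding $\bbP(Z\in I)\le1$ gives~\eqref{eqn:window}. Next,
\begin{align*}
 \bbP(Z\ge0)=\bbE[\rme^Z]\;\bbE_Z\big[\rme^{-Z}\ind\{Z\ge0\}\big]
 \le\bbE[\rme^Z]\sum_{k\ge0}\rme^{-k}\,\bbP_Z(k\le Z<k+1).
\end{align*}
Applying~\eqref{eqn:window} under $\bbP_Z$ and using~\eqref{eqn:var} gives~\eqref{eqn:chernoff}.
\end{proof}

\subsection{Tilted Information and the Typical Set}
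The following optimality conditions are classical~\cite[Sec.~9.4]{Gallager}, \cite{KV12}. A direct proof takes a few lines.

\begin{lemma}[Optimality conditions]\label{lem:tilted}
We have $\bbE[\jmath(X)]=R$, $\bbE_{P\times W^*}[u]=0$, and $W^*(y|x)=q_*(y)\rme^{\jmath(x)+u(x,y)}$. Moreover,
\begin{align}
 \bbE\big[\rme^{\jmath(X)+u(X,y)}\big]\le1\qquad\text{for every }y\in\calY. \label{eqn:dual}
\end{align}
\end{lemma}
\begin{proof}
For a distribution $q$ on $\calY$, let $\Lambda_q(x):=-\log\sum_yq(y)\rme^{u(x,y)}$ and $W_q(y|x):=q(y)\rme^{\Lambda_q(x)+u(x,y)}$. Write $\KL(\cdot\|\cdot|P)$ for conditional relative entropy. Every channel $W$ satisfies
\begin{align}
 \KL(W\|q|P)-\bbE_{P\times W}[u]=\bbE[\Lambda_q(X)]+\KL(W\|W_q|P). \label{eqn:gibbs}
\end{align}
The left side is at least $R$, by $\KL(W\|q|P)\ge I(P,W)$ and~\eqref{eqn:support}. Taking $W=W_q$ shows that $\bbE[\Lambda_q(X)]\ge R$ for all $q$.

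Now take $(W,q)=(W^*,q_*)$. The left side of~\eqref{eqn:gibbs} is $R-\bbE_{P\times W^*}[u]\le R$, while on the right $\bbE[\jmath(X)]\ge R$ and the divergence is nonnegative. All three inequalities must be equalities, which proves the first three claims. In particular, $q_*$ minimizes $\bbE[\Lambda_q(X)]$. The derivative of this function at $q_*$, along the segment toward the point mass at $y$, is $1-\bbE[\rme^{\jmath(X)+u(X,y)}]$. It must be nonnegative, which is~\eqref{eqn:dual}.
\end{proof}

Define
\begin{align}
 h(x):=\sum_yW^*(y|x)u(x,y),\qquad H_n(x^n):=\sum_{i=1}^nh(x_i),\qquad v(x):=\Var_{Y\sim q_*}\big(u(x,Y)\big).
\end{align}
Lemma~\ref{lem:tilted} gives $\bbE[h(X)]=0$. It also gives $\bbE[v(X)]>0$: otherwise each $u(x,\cdot)$ would be constant on the support of $q_*$, so that $W^*(\cdot|x)=q_*$ and $R=0$. Finally, $\bbE[u(X,y)]<0$ for every $y$, because $D<D_{\zr}$. Choose $\delta>0$ with $\bbE[v(X)]\ge2\delta$ and $\max_y\bbE[u(X,y)]\le-2\delta$. The \emph{typical set} is
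\begin{align}
 \calA_n:=\Big\{x^n:\ \sum_iv(x_i)\ge\delta n,\quad |H_n(x^n)|\le\kappa\delta n,\quad \max_{y\in\calY}\sum_iu(x_i,y)\le-\delta n\Big\}. \label{eqn:typical}
\end{align}
It is invariant under permutations of the coordinates, and $P^n(\calA_n^c)\le C/n$ by Chebyshev's inequality.

The next lemma is the only place where we ask whether $V$ vanishes.

\begin{lemma}[Quantiles of the tilted information]\label{lem:quantile}
Let $b_\eps:=nR+\sqrt{nV}\,\rvQ^{-1}(\eps)$. There is $L>0$ such that, for all large $n$ and all $\eps\in[\eps_0,1-\eps_0]$,
\begin{align}
 \bbP(J_n>b_\eps+L)\le\eps-\eps_0\rho_n\qquad\text{and}\qquad
 \bbP(J_n\ge b_\eps-L)\ge\eps+\eps_0\rho_n.
\end{align}
\end{lemma}
\begin{proof}
If $V=0$, then $J_n=b_\eps$ and $\rho_n=1$, and the two probabilities are $0$ and $1$. Otherwise put $\sigma:=\sqrt{nV}$ and $L:=(B+1)/\phi(\rvQ^{-1}(\eps_0)+1)$. Once $\sigma\ge L$, moving the threshold from $b_\eps$ by $L$ in either direction changes the Gaussian tail by at least $(B+1)/\sigma$. After the error in~\eqref{eqn:BE}, a margin of $1/\sigma\ge\rho_n$ remains.
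\end{proof}

\section{Achievability Proof of Theorem~\ref{thm:main}}\label{sec:ach}
We draw the codewords independently from $q_*^n$. One codeword covers a typical source word with probability at least $n^{-1/2}\rme^{-J_n-\xi_n}$, where $\xi_n$ is a quadratic correction. We then show that $\xi_n$ costs only a constant factor in the codebook size.

\subsection{The Probability of Covering a Typical Word}
Let $p(x^n)$ be the probability that $Y^n\sim q_*^n$ covers $x^n$.

\begin{lemma}[Covering probability]\label{lem:cover}
There is a constant $C_0\ge2$ such that, for all large $n$ and all $x^n\in\calA_n$,
\begin{align}
 p(x^n)\ge n^{-1/2}\rme^{-J_n-\xi_n},\qquad\text{where}\quad\xi_n:=C_0\big(1+H_n^2/n\big).
\end{align}
\end{lemma}
\begin{proof}
Let $Z:=U_n(x^n,Y^n)$ and $\psi(\theta):=\log\bbE[\rme^{\theta Z}]$. Then $\psi'(\theta)$ and $\psi''(\theta)$ are the mean and variance of $Z$ under $\bbP_{\theta Z}$. Tilting by $Z$ gives $Y_i$ the law $W^*(\cdot|x_i)$, and $\Var(Z)=\sum_iv(x_i)\ge\delta n$. Together with~\eqref{eqn:var}, this yields
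\begin{align*}
 \psi(1)=-J_n,\qquad\psi'(1)=H_n,\qquad\psi''\ge\kappa\delta n\ \text{ on }[0,2].
\end{align*}
Since $|H_n|\le\kappa\delta n$, the derivative $\psi'$ vanishes at some $\theta$ with $|\theta-1|\le|H_n|/(\kappa\delta n)\le1$. By convexity,
\begin{align*}
 \psi(\theta)\ge\psi(1)+(\theta-1)\psi'(1)\ge-J_n-H_n^2/(\kappa\delta n).
\end{align*}
Under $\bbP_{\theta Z}$, the sum $Z$ has mean zero and variance $s^2\in[\kappa\delta n,A^2n]$. Put $\ell:=(B+1)/\phi(1)$. For large $n$ we have $s\ge\ell$, so~\eqref{eqn:BE} gives $\bbP_{\theta Z}(0\le Z\le\ell)\ge(\ell\phi(1)-B)/s=1/s$. Therefore
\begin{align*}
 p(x^n)=\rme^{\psi(\theta)}\,\bbE_{\theta Z}\big[\rme^{-\theta Z}\ind\{Z\ge0\}\big]\ge\frac{\rme^{\psi(\theta)-2\ell}}{A\sqrt n},
\end{align*}
and the lemma follows.
\end{proof}

\subsection{The Random Coding Bound}
\begin{proposition}[Random coding above a threshold]\label{prop:ach}
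For all large $n$, all $b\in\bbR$ and $K\ge1$, and every integer $M\ge\sqrt n\,\rme^{b+K}$, some codebook with at most $M$ words has excess-distortion probability at most
\begin{align}
 \bbP(J_n>b)+\frac{C\rho_n}{K}+\frac Cn. \label{eqn:ach}
\end{align}
\end{proposition}
\begin{proof}
We first show that every interval $I$ of length one satisfies
\begin{align}
 \bbE\big[\xi_n^2\,\ind\{J_n\in I\}\big]\le C\rho_n. \label{eqn:halves}
\end{align}
Split the block into halves of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and write $H_n=S_1+S_2$ accordingly. Then $\xi_n^2\le C(w_1+w_2)$, where $w_j:=1+S_j^4/n^2$. Since $h(X)$ is bounded and centered, $\bbE[w_j]\le C$. Given the letters in half $j$, the weight $w_j$ is fixed, while $J_n$ is still a bounded sum with variance at least $\lfloor n/2\rfloor V$. So~\eqref{eqn:window} gives $\bbE[w_j\ind\{J_n\in I\}]\le C\rho_n\bbE[w_j]$, which proves~\eqref{eqn:halves}.

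Now draw $M$ codewords independently from $q_*^n$. Let $x^n\in\calA_n$ have $J_n\le b$, and put $t:=K+b-J_n$. By Lemma~\ref{lem:cover}, $Mp(x^n)\ge\rme^{t-\xi_n}$. Hence $x^n$ is left uncovered with probability
\begin{align*}
 \big(1-p(x^n)\big)^M\le\min\Big\{1,\frac1{Mp(x^n)}\Big\}\le\min\{1,\rme^{\xi_n-t}\}\le\frac{\xi_n^2}{t^2}.
\end{align*}
The last step is clear if $t\le\xi_n$. If $t>\xi_n$, it holds because $\xi_n\ge2$ and $t^2\rme^{-t}$ decreases on $[2,\infty)$. The excess-distortion probability, averaged over codebooks, is therefore at most
\begin{align*}
 \bbP(J_n>b)+P^n(\calA_n^c)+\sum_{k\ge0}\frac{\bbE\big[\xi_n^2\,\ind\{k\le b-J_n<k+1\}\big]}{(K+k)^2}.
\end{align*}
By~\eqref{eqn:halves}, the sum is at most $C\rho_n/K$.
\end{proof}

\subsection{Completion of Achievability}
In Proposition~\ref{prop:ach}, take $b=b_\eps+L$ and fix $K\ge1$ with $C/K\le\eps_0/2$. By Lemma~\ref{lem:quantile}, the bound~\eqref{eqn:ach} is at most $\eps-\eps_0\rho_n/2+C/n$. This is at most $\eps$ for large $n$, because $n\rho_n\to\infty$. Thus $M^*(n,D,\eps)\le\lceil\sqrt n\,\rme^{b_\eps+L+K}\rceil$. Since $R>0$, we have $b_\eps\ge0$ for large $n$, and so
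\begin{align}
 \log M^*(n,D,\eps)\le b_\eps+\frac12\log n+L+K+\log2. \label{eqn:upper}
\end{align}
Neither the constants nor the threshold on $n$ depend on $\eps\in[\eps_0,1-\eps_0]$.

\section{Converse Proof of Theorem~\ref{thm:main}}\label{sec:conv}
Fix any word $y^n\in\calY^n$, and abbreviate $U_n(x^n):=U_n(x^n,y^n)$ and $U_n:=U_n(X^n)$. The ordinary Chernoff bound and~\eqref{eqn:dual} give
\begin{align}
 \bbP(U_n\ge0,\,J_n\ge b)\le\bbE\big[\rme^{U_n}\ind\{J_n\ge b\}\big]\le\bbE\big[\rme^{U_n+J_n-b}\big]\le\rme^{-b}. \label{eqn:plain}
\end{align}
This is the estimate behind the converse of Kostina and Verd\'u~\cite[Theorem~7]{KV12}. We use~\eqref{eqn:chernoff} to gain a factor $n^{-1/2}$ in the first inequality, on the typical set, and a factor $\rho_n$ in the second. No constant below depends on $y^n$.

\subsection{Swapping Source Letters}
Inequality~\eqref{eqn:chernoff} needs variance, so we must know that swaps really move the distortion. The reason they do is that a covered word has distortion at most $D$, whereas shuffling a typical word raises its mean distortion to about $D_{\zr}$ or more. A random reflection of the coordinates has the same mean effect as a full shuffle, and it consists of disjoint swaps.

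\begin{lemma}[Chernoff bound on a symmetric set]\label{lem:swap}
If $\calE\subseteq\calA_n$ is invariant under permutations of the coordinates, then
\begin{align}
 \bbP(X^n\in\calE,\ U_n\ge0)\le\frac C{\sqrt n}\,\bbE\big[\rme^{U_n}\ind\{X^n\in\calE\}\big].
\end{align}
\end{lemma}
\begin{proof}
Read indices modulo $n$. For $m=1,\ldots,n$, let $r_mx^n$ be the word whose $i$th letter is $x_{m-i}$. As $m$ varies, $m-i$ visits each index once. By the last condition in~\eqref{eqn:typical}, every $x^n\in\calA_n$ therefore satisfies
\begin{align}
 \frac1n\sum_{m=1}^nU_n(r_mx^n)=\frac1n\sum_{i=1}^n\sum_{j=1}^nu(x_j,y_i)\le-\delta n. \label{eqn:average}
\end{align}

Fix $m$. The involution $i\mapsto m-i$ splits the indices into fixed points and at most $n/2$ pairs. Let $\calF_m$ record the source letter at each fixed point and the two source letters on each pair, without their order. Then $\calF_m$ determines whether $X^n\in\calE$. Given $\calF_m$, each pair with two distinct letters appears in either order with probability $\frac12$, independently of the other pairs. Encode these orders by independent uniform signs $\tau_k$. The reflection $r_m$ reverses every pair, so
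\begin{align*}
 U_n(X^n)=a_0+\sum_{k\ge1}a_k\tau_k,\qquad U_n(r_mX^n)=a_0-\sum_{k\ge1}a_k\tau_k.
\end{align*}
The coefficients are determined by $\calF_m$, and $|a_k|\le\lambda d_{\max}$ for $k\ge1$. Conditionally on $\calF_m$, then, $U_n$ is a bounded sum with variance $\sigma^2=\sum_{k\ge1}a_k^2$. On the event $\{U_n\ge0\}$, the Cauchy--Schwarz inequality gives
\begin{align*}
 -U_n(r_mX^n)\le U_n(X^n)-U_n(r_mX^n)=2\sum_{k\ge1}a_k\tau_k\le\sqrt{2n}\,\sigma.
\end{align*}
Applying~\eqref{eqn:chernoff} conditionally cancels the factor $\sigma$:
\begin{align*}
 \bbE\big[-U_n(r_mX^n)\ind\{U_n\ge0\}\,\big|\,\calF_m\big]
 \le\sqrt{2n}\,\sigma\,\bbP(U_n\ge0\,|\,\calF_m)
 \le C\sqrt n\;\bbE\big[\rme^{U_n}\,\big|\,\calF_m\big].
\end{align*}
Multiply by $\ind\{X^n\in\calE\}$, take expectations, and average over $m$. By~\eqref{eqn:average}, we obtain
\begin{align*}
 \delta n\,\bbP(X^n\in\calE,\ U_n\ge0)\le C\sqrt n\;\bbE\big[\rme^{U_n}\ind\{X^n\in\calE\}\big],
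\end{align*}
as claimed.
\end{proof}

\subsection{The Contribution of One Codeword}
\begin{proposition}[Distortion ball in a tilted information tail]\label{prop:ball}
For every $y^n\in\calY^n$ and every $b\in\bbR$,
\begin{align}
 \bbP(X^n\in\calA_n,\ J_n\ge b,\ U_n\ge0)\le\frac{C\rho_n}{\sqrt n}\,\rme^{-b}.
\end{align}
\end{proposition}
\begin{proof}
The set $\calA_n\cap\{J_n\ge b\}$ is permutation invariant. By Lemma~\ref{lem:swap}, the probability is at most $Cn^{-1/2}\bbE[\rme^{U_n}\ind\{J_n\ge b\}]$. Now tilt the source by $U_n$. By~\eqref{eqn:var}, $J_n-b$ is then a bounded sum with variance at least $\kappa nV$, so~\eqref{eqn:chernoff} gives
\begin{align*}
 \bbP_{U_n}(J_n\ge b)\le C\rho_n\,\bbE_{U_n}\big[\rme^{J_n-b}\big].
\end{align*}
Multiplying by $\bbE[\rme^{U_n}]$ and using~\eqref{eqn:dual} in each coordinate, we get
\begin{align*}
 \bbE\big[\rme^{U_n}\ind\{J_n\ge b\}\big]\le C\rho_n\,\bbE\big[\rme^{U_n+J_n-b}\big]\le C\rho_n\rme^{-b},
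\end{align*}
which proves the proposition.
\end{proof}

\subsection{Completion of Converse}
Consider a codebook of $M$ words with excess-distortion probability at most $\eps$. A source word with $J_n\ge b$ is uncovered, or atypical, or typical and covered by some codeword. The union bound and Proposition~\ref{prop:ball} give
\begin{align}
 \bbP(J_n\ge b)\le\eps+\frac Cn+\frac{CM\rho_n}{\sqrt n}\,\rme^{-b}.
\end{align}
Take $b=b_\eps-L$. By Lemma~\ref{lem:quantile}, the left side is at least $\eps+\eps_0\rho_n$. For large $n$ we have $C/n\le\eps_0\rho_n/2$, and cancelling $\rho_n$ leaves
\begin{align}
 \log M\ge b_\eps+\frac12\log n-L-\log\frac{2C}{\eps_0}. \label{eqn:lower}
\end{align}
Again the constants and the threshold on $n$ do not depend on $\eps\in[\eps_0,1-\eps_0]$. Inequalities~\eqref{eqn:upper} and~\eqref{eqn:lower} prove Theorem~\ref{thm:main}.\hfill$\square$

\section{Conclusion and Future Work}
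Tan's third-order expansion follows from the scalar Berry--Esseen theorem and two conditioning arguments: on half of the block for achievability, and on unordered pairs of letters for the converse.

The proof does not use the method of types. Finiteness of the alphabets matters mainly for the existence of $W^*$, the boundedness of $d$, and the union bound over $y$ for the typical set. Continuous alphabets are therefore a natural next target. It would also be interesting to know whether the swapping argument can sharpen converses for lossy joint source--channel coding.

\begin{thebibliography}{99}
\bibitem{Sha59} C.~E. Shannon, ``Coding theorems for a discrete source with a fidelity criterion,'' \emph{IRE Nat. Conv. Rec.}, part~4, pp.~142--163, 1959.
\bibitem{IK11} A.~Ingber and Y.~Kochman, ``The dispersion of lossy source coding,'' in \emph{Proc. Data Compression Conf.}, 2011. arXiv:1102.2598.
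\bibitem{KV12} V.~Kostina and S.~Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, 2012. arXiv:1102.3944.
\bibitem{Tan26} V.~Y.~F. Tan, ``Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources,'' arXiv:2611.13573, 2026.
\bibitem{YZ99} E.-H. Yang and Z.~Zhang, ``On the redundancy of lossy source coding with abstract alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~4, 1999.
\bibitem{PM16} I.~Pinelis and R.~Molzon, ``Optimal-order bounds on the rate of convergence to normality in the multivariate delta method,'' \emph{Electron. J. Statist.}, vol.~10, no.~1, 2016.
\bibitem{SMG15} J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Refinements of the third-order term in the fixed error asymptotics of constant-composition codes,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{Fan26} Y.~Fan, ``Exact redundancy under average and almost-sure distortion constraints,'' arXiv:2611.19729, 2026.
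\bibitem{PPV10} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.
\bibitem{Tal95} M.~Talagrand, ``The missing factor in Hoeffding's inequalities,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~31, no.~4, 1995.
\bibitem{DK99} A.~Dembo and I.~Kontoyiannis, ``The asymptotics of waiting times between stationary processes, allowing distortion,'' \emph{Ann. Appl. Probab.}, vol.~9, no.~2, 1999.
\bibitem{BR60} R.~R. Bahadur and R.~Ranga Rao, ``On deviations of the sample mean,'' \emph{Ann. Math. Statist.}, vol.~31, no.~4, 1960.
\bibitem{BCZ18} A.~Basak, N.~Cook, and O.~Zeitouni, ``Circular law for the sum of random permutation matrices,'' \emph{Electron. J. Probab.}, vol.~23, 2018. arXiv:1705.09053.
\bibitem{CJ78} H.~Callaert and P.~Janssen, ``The Berry--Esseen theorem for $U$-statistics,'' \emph{Ann. Statist.}, vol.~6, no.~2, 1978.
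\bibitem{CS07} L.~H.~Y. Chen and Q.-M. Shao, ``Normal approximation for nonlinear statistics using a concentration inequality approach,'' \emph{Bernoulli}, vol.~13, no.~2, 2007. arXiv:0708.4272.
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.
\bibitem{Gallager} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\end{thebibliography}
\end{document}
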